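\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rmk}{Remark}

\def\ZZ{\mathbb{Z}}
\def\Pr{\mathbb{P}}
\def\Ex{\mathbb{E}}
\def\C{\mathcal{C}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\HH{\mathcal{H}}
\def\a{\mathbf{a}}
\def\c{\mathbf{c}}
\def\0{\mathbf{0}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\diam{\textup{diam}}
\def\Cov{\textup{Cov}}

\begin{document}

\title[Noise sensitivity of three-neighbour bootstrap percolation]{Three-neighbour bootstrap percolation on the torus is noise sensitive in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Infect each vertex of the torus $\ZZ_n^d$ independently with probability $p$, and then repeatedly infect every vertex with at least $r$ infected neighbours. Bartha and Pete proved that, when $r=2$ and $p$ is critical, the event that every vertex becomes infected is noise sensitive. They conjectured that the same is true for $3\le r\le d$.

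We prove this conjecture for the torus with $r=3$, in every dimension $d\ge3$. The main step is to show that there is no intermediate phase: in the critical window, with high probability, the process either infects the whole torus or increases the number of infected vertices by a factor of only $1+o(1)$.
\end{abstract}

\maketitle

\section{Introduction}

Bootstrap percolation is one of the simplest models of nucleation and growth. The usual picture is that almost nothing happens unless a very rare local configuration is present somewhere, in which case that configuration takes over the whole system. If this picture is accurate, then resampling a small fraction of the initial data should make the outcome unpredictable. In this paper we prove that it does so for the three-neighbour process on the torus, in every dimension. This settles, for tori, the threshold three case of a conjecture of Bartha and Pete~\cite{BP}.

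Let $G$ be a graph and let $A\subset V(G)$ be a set of \emph{infected} vertices. In the $r$-neighbour process, a vertex becomes infected once $r$ of its neighbours are infected, and it then stays infected. We write $[A]$ for the set of vertices that are eventually infected, and say that $A$ \emph{percolates} if $[A]=V(G)$. Throughout, $A$ contains each vertex independently with probability $p$, and $\C$ is the event that $A$ percolates. The density at which $\Pr(\C)=1/2$ is denoted $p_c(G,r)$.

The model is due to Chalupa, Leath and Reich~\cite{CLR}. Van Enter~\cite{vE} and Schonmann~\cite{Sch} showed that $p_c([n]^d,r)\to0$ whenever $2\le r\le d$. The order of magnitude was found by Aizenman and Lebowitz~\cite{AL} for $r=2$, and by Cerf and Cirillo~\cite{CC} and Cerf and Manzo~\cite{CM} for larger $r$. Following work of Holroyd~\cite{Hol} and of Balogh, Bollob\'as and Morris~\cite{BBM}, it was proved by Balogh, Bollob\'as, Duminil-Copin and Morris~\cite{BBDM} that
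\begin{equation}\label{sharp}
p_c([n]^d,r)=\bigg(\frac{\lambda(d,r)+o(1)}{\log_{(r-1)}n}\bigg)^{d-r+1},
\end{equation}
where $\lambda(d,r)>0$ is a constant and $\log_{(j)}$ is the $j$-fold iterated logarithm.

Much less is known about what happens \emph{at} the threshold. Let $A^\eps$ be obtained from $A$ by resampling each vertex independently with probability $\eps$. Following Benjamini, Kalai and Schramm~\cite{BKS}, we call percolation \emph{noise sensitive} if, for every fixed $\eps>0$, the events that $A$ and $A^\eps$ percolate are asymptotically independent. In answer to a question of Benjamini, Bartha and Pete~\cite{BP} proved noise sensitivity at $p_c$ for $r=2$, both on tori and on boxes. They conjectured~\cite[Conjecture~1.6]{BP} that it holds for all $3\le r\le d$, and we know of no published proof of any case of this conjecture.

From now on $r=3$ and $G=\ZZ_n^d$. Our main result is as follows.

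\begin{thm}\label{noise}
Let $d\ge3$ and $0<\alpha\le1/2$. There is a constant $C>0$ such that, if $n$ is sufficiently large and
\begin{equation}\label{window}
\alpha\le\Pr(\C)\le1-\alpha,
\end{equation}
then for every $0<\eps\le1$,
$$0\le\Pr\big(A\textup{ and }A^\eps\textup{ both percolate}\big)-\Pr(\C)^2\le\frac{C}{\eps^2(\log\log n)^{(d-2)/(d+2)}}.$$
In particular, three-neighbour bootstrap percolation on $\ZZ_n^d$ is noise sensitive at $p_c$.
\end{thm}

\begin{rmk}
The theorem does not cover boxes, or thresholds $r\ge4$. We discuss these remaining cases of the conjecture in Section~\ref{Qsec}.
\end{rmk}

When $r=2$, the components of $[A]$ are rectangles, and a large rectangle is very likely to keep growing. This fact underlies~\cite{BP} and the earlier work of Balogh and Bollob\'as~\cite{BB} on the critical window. When $r=3$, a large component may be thin and irregular, and there is no evident reason why it should continue to grow. The process might therefore stop after infecting a positive proportion of the torus. Our second theorem, from which we shall deduce the first, rules this out.

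\begin{thm}\label{gap}
Let $d\ge3$ and $0<\alpha\le1/2$. If $n\to\infty$ and~\eqref{window} holds, then
$$\Pr\big(0\in[A]\setminus A\textup{ and }[A]\ne\ZZ_n^d\big)=O(p^3).$$
In particular, with high probability either $A$ percolates or $|[A]|=(1+o(1))pn^d$.
\end{thm}

Hartarsky and Lichev~\cite{HL} proved a hitting time result of this kind for the two-neighbour process and for a family of planar models, and asked for which other models it holds. Theorem~\ref{gap} gives the fixed-density statement for $r=3$.

The proof uses Holroyd's hierarchies~\cite{Hol}, which were taken to higher dimensions in~\cite{BBM,BBDM}, and the idea of Cerf and Cirillo~\cite{CC} that a slab can be studied by lowering the threshold by one. We do not use~\eqref{sharp}. It determines only $\log\log n$ asymptotically in terms of $p$, whereas we need control of $\log n$. Instead we compare the process with a local growth process without evaluating either of them. A comparison in this spirit was made for $d=r=2$ by Hartarsky and Teixeira~\cite{HT}.

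Section~\ref{tools} contains definitions and some estimates at small scales, and Section~\ref{sketch} an outline of the argument. In Section~\ref{nuclei} we define the cost of adding a layer to an infected rectangle. In Sections~\ref{cross} and~\ref{hier} we bound the probability of a large component in terms of this cost, and in Section~\ref{grow} we give a matching construction. Theorems~\ref{gap} and~\ref{noise} are proved in Sections~\ref{T2} and~\ref{T1}, and Section~\ref{Qsec} lists some open problems.

\section{Tools and definitions}\label{tools}

Fix $d\ge3$ and set $D=d-1$. We always assume that $p$ is sufficiently small in terms of all constants, and asymptotic notation refers to $p\to0$. We use the inequalities of Harris~\cite{Har} and of van den Berg and Kesten~\cite{BK}: for increasing events, the probability that all occur is at least the product of their probabilities, and the probability that they occur disjointly is at most this product.

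A \emph{rectangle} is a product of intervals. For a finite set $X\subset\ZZ^d$, let $\dim(X)$ be the vector of side lengths, counted in sites, of the smallest rectangle containing $X$. Let $\phi(X)$ be the sum of its entries and $\diam(X)$ the largest entry. We call $\ZZ^D\times\{t\}$ \emph{layer $t$}, and the last entry of $\dim(X)$ the \emph{height} of $X$. Every definition made for the upward direction will also be used for the other $2d-1$ coordinate directions. A \emph{slab} is a union of at least two consecutive parallel layers.

A subset of $\ZZ_n^d$ lying in a cube of side at most $n/2$ is identified with a subset of $\ZZ^d$. Any other connected subset of the torus is given infinite diameter.

\begin{defn}
A finite set $X$ is \emph{$j$-filled by $S$} if it can be ordered so that each of its sites either belongs to $S$ or has at least $j$ earlier neighbours in $X$. A rectangle $R$ is \emph{spanned} if it is the smallest rectangle containing some connected set that is $3$-filled by $A$.
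\end{defn}

Initial segments, components and unions of $j$-filled sets are $j$-filled. Note also that $[A]$ is $3$-filled by $A$. The two parts of the next lemma go back to~\cite{AL} and~\cite{CC} respectively.

\begin{lemma}\label{basic}
Let $X$ be $j$-filled by $S$, and let $i$ be a positive integer.
\begin{enumerate}
\item[$(a)$] If $X$ has a component of diameter at least $i$, then it has a connected subset that is $j$-filled by $S$ and has diameter between $i$ and $2i$. On the torus we require $n\ge4i$.
\item[$(b)$] If $\Sigma$ is a slab, then $X\cap\Sigma$ is $(j-1)$-filled by $S$. In particular, if $j=2$ and $X$ meets $\Sigma$, then so does $S\cap X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(a)$, take the shortest initial segment with a component of diameter at least $i$. That component has diameter at most $2(i-1)+1$. For $(b)$, each site of $\Sigma$ has at most one neighbour outside $\Sigma$.
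\end{proof}

We shall use the following scales:
$$s=14d+8,\qquad k=\big\lceil p^{-1/(d-2)}\big\rceil,\qquad v=\lceil p^{-3}\rceil,\qquad w=v^2.$$
Observe that $\log w\ll k\le 2/p$.

A \emph{clump} is a set of $s/2$ sites of $A$ lying in a cube of side $2s$. By Lemma~\ref{basic}, every connected set of diameter at least $s$ that is $2$-filled by $A$ contains a clump. By the union bound,
\begin{equation}\label{clump}
\text{a set of at most $p^{-7d}$ sites contains a clump with probability at most $p^3$.}
\end{equation}
This applies to every rectangle of diameter $O(w)$.

Let $A^+\supset A$ be the union of all connected sets of diameter at most $v$ that are $2$-filled by $A$. Call a set \emph{supported} if it can be ordered so that each site not in $A$ either has three earlier neighbours, or lies in the lowest layer of the set and has two.

\begin{defn}
A \emph{tall defect} is a connected supported set of height at least $k$ and diameter at most $2w$. A \emph{wide defect} is a connected set that is $3$-filled by $A^+$ and has diameter between $w$ and $2w$.
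\end{defn}

\begin{lemma}\label{defects}
Let $\Lambda$ be a cube of side $2w$.
\begin{enumerate}
\item[$(a)$] The probability that $\Lambda$ contains a connected supported set of height at least $j$ is at most $2wp^{\lfloor j/s\rfloor}$.
\item[$(b)$] The probability that $\Lambda$ contains a wide defect is at most $\exp(-p^{-2})$.
\end{enumerate}
Hence a region of volume $e^{O(k)}$ contains a defect with probability $e^{-\omega(k)}$.
\end{lemma}

\begin{proof}
For $(a)$, there are at most $2w$ choices for the lowest layer of the set $X$. Starting from this layer, $X$ crosses $\lfloor j/s\rfloor$ disjoint slabs of thickness $s$. Its intersection with each of them is $2$-filled by $A$ and has a component of diameter at least $s$, and so contains a clump. Now apply~\eqref{clump} to each slab.

For $(b)$, a wide defect $X$ meets $w$ consecutive parallel layers, for which there are at most $2dw$ choices. Among them choose $\lfloor v/3\rfloor$ slabs of thickness $s$ whose $v$-neighbourhoods are disjoint, and let $\Sigma$ be one of these. The set $X\cap\Sigma$ is $2$-filled by $A^+$. For each of its sites in $A^+$, add a connected set of diameter at most $v$ which contains that site and is $2$-filled by $A$. The result is $2$-filled by $A$, lies within distance $v$ of $\Lambda\cap\Sigma$, and has a component of diameter at least $s$. It therefore contains a clump. So the probability is at most $2dwp^{\lfloor v/3\rfloor}\le\exp(-p^{-2})$.
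\end{proof}

We next record how infection spreads on the face of an infected rectangle. \emph{Segments} are always parallel to an axis.

\begin{lemma}\label{face}
Let $F\subset\ZZ^D$ be a rectangle. Suppose that $Y$ contains $F\times\{t-1\}$, and contains every site of $F\times\{t\}$ that has three neighbours in $Y$.
\begin{enumerate}
\item[$(a)$] If $X\subset Y\cap(F\times\{t,t+1\})$ is connected and meets layer $t$, then the projection of $X$ onto layer $t$ lies in $Y$.
\item[$(b)$] Suppose that all sides of $F$ have length at least $j$, that every segment of $j$ sites in $F\times\{t\}$ meets $Y$, and that $Y\cap(F\times\{t\})$ has a component of diameter at least $j$. Then $F\times\{t\}\subset Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(a)$, follow a path in $X$ that starts in layer $t$. When the path makes a horizontal step in layer $t+1$, the projection of the new site has neighbours in $Y$ above it, below it, and at the projection of the previous site.

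For $(b)$, the set $Y\cap(F\times\{t\})$ is closed under the two-neighbour rule in $F\times\{t\}$, so its components are rectangles. Consider one that is long in direction $i$. It spans $F$ in every other direction, since otherwise an adjacent segment of $j$ sites would miss $Y$. As $D\ge2$, it is then long in another direction, and the same argument shows that it spans $F$ in direction $i$.
\end{proof}

Finally, we need two standard estimates for the two-neighbour process (see~\cite{AL}). Set $g(z)=-\log(1-e^{-z})$.

\begin{lemma}\label{two}
There are constants $c_0,C_0>0$ with the following properties.
\begin{enumerate}
\item[$(a)$] Any cube in $\ZZ^D\times\{t\}$ is $2$-filled by $A$ with probability at least $e^{-C_0k}$.
\item[$(b)$] If $P\subset\ZZ^D$ is a cube of side $3w$, then with probability at least $1-e^{-c_0k}$ there is no connected subset of $P\times\{t,t+1\}$ of diameter at least $v$ that is $2$-filled by $A$.
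\end{enumerate}
\end{lemma}

\begin{proof}
A filled cube of side $j$ grows to one of side $j+1$ if $D$ of its adjacent faces meet $A$. Since $\sum_{j\ge1}g(pj^{d-2})\le k\int_0^\infty g(z^{d-2})\,dz$, this gives $(a)$.

For $(b)$, let $j=\lfloor ck\rfloor$, with $c>0$ so small that $4p(2j)^{d-2}\le1/2$. By Lemma~\ref{basic}, a set as in the statement contains one that is $2$-filled by $A$ and has diameter between $j$ and $2j$. Then $\lfloor j/2\rfloor$ consecutive disjoint rectangles, each of volume $4(2j)^{d-2}$, all meet $A$. This has probability at most $w^{O(1)}2^{-\lfloor j/2\rfloor}$.
\end{proof}

\section{Sketch of the proof}\label{sketch}

An infected rectangle can add a layer to one of its faces if that layer contains a \emph{nucleus}, a local configuration which produces a long infected set there. Let $m$ be the side length at which a face typically contains a nucleus. We attach to each face $F$ a cost $\beta(F)$, the exponential rate at which the probability of finding nuclei in many consecutive layers decays. We never compute $m$ or $\beta$.

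The first step is to show that no way of building a large component is substantially cheaper than growing a solid rectangle. Unless there is a defect, an infected set can cross a slab only if almost every layer of the slab contains a nucleus (Lemma~\ref{step}). A hierarchy argument then bounds the probability that a rectangle is spanned by the cost of the cheapest route to its dimensions (Proposition~\ref{span}). Since $A$ percolates with probability at least $\alpha$, some route must cost at most $d\log n+o(m)$.

The second step is to observe that a large component makes this route cheaper. If the origin lies in a large component then, in some direction, each of $\ell=\Theta(m)$ consecutive layers near the origin already contains a long infected set (Lemma~\ref{enclose}). A growing rectangle can cross these layers without nuclei. With their help, a rectangle that goes on to infect everything can be produced with probability at least $n^{-d}e^{\ell/2}$ (Proposition~\ref{gain}).

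The torus contains many copies of this cheaper configuration, so no one copy can be strongly correlated with percolation. It follows that a large component at the origin is very unlikely unless $A$ percolates (Lemma~\ref{bessel}). This proves Theorem~\ref{gap}. Finally, Theorem~\ref{gap} allows us to decide whether $A$ percolates, with small error, by examining only $o(n^d)$ sites. Theorem~\ref{noise} then follows by the method of Schramm and Steif~\cite{SS}.

\section{Nuclei}\label{nuclei}

A \emph{base} is a cube of side $2w$ in $\ZZ^D$. A \emph{block} is a cube of side $3w$ in $\ZZ^D$ whose least corner lies in $w\ZZ^D$. Every base lies in a block, and every block meets $5^D$ blocks.

\begin{defn}
Let $P$ be a base. Declare $P\times\{t-1\}$ infected, and run the process in $P\times[t,t+2k]$, starting from the sites of $A$ there. We say that layer $t$ has a \emph{nucleus with base $P$} if the infected sites of layer $t$ eventually have a component of diameter at least $v$. The nucleus is \emph{over $F$} if $P\subset F$.
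\end{defn}

This is an increasing event. It implies that $P\times\{t,t+1\}$ contains a connected set of diameter at least $v$ that is $2$-filled by $A$.

Let $\rho$ be the probability that a given layer has a nucleus over a given block, and set
$$m=\big\lceil w\rho^{-1/D}\big\rceil.$$
Lemma~\ref{two} gives $e^{-C_0k}\le\rho\le e^{-c_0k}$, so $m=e^{\Theta(k)}$. A rectangle $F\subset\ZZ^D$ with all sides at least $3w$ contains at least $|F|/(6w)^D$ disjoint cubes of side $3w$. Hence
\begin{equation}\label{one}
\Pr\big(\text{layer $t$ has a nucleus over }F\big)\ge\exp\Big(-g\big(|F|/(6m)^D\big)\Big).
\end{equation}

Nuclei in nearby layers are not independent. The next lemma shows that, even so, a small region is very unlikely to have many of them.

\begin{lemma}\label{few}
For all positive integers $K$ and $M$ there is $\delta>0$ such that the following holds. If $U\subset\ZZ^D$ meets at most $\delta/\rho$ blocks, then the probability that at least $k$ of the layers $1,\ldots,Kk$ have a nucleus whose base meets $U$ is at most $e^{-Mk}$.
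\end{lemma}

\begin{proof}
Suppose that there are $k$ such layers. Choose at least $k/2$ of them, no two adjacent. For each, choose a block meeting $U$ over which it has a nucleus. Let $J$ be a large constant.

If some block is chosen $J$ times, then the event excluded in Lemma~\ref{two}$(b)$ occurs over that block in $J$ disjoint pairs of layers. Assuming $\delta\le1$, this has probability at most $\rho^{-1}2^{Kk}e^{-c_0Jk}$, which is less than $e^{-Mk}/2$ if $J$ is large.

Otherwise $j=\lceil k/(2\cdot5^DJ)\rceil$ of the chosen blocks are pairwise disjoint. Nuclei over disjoint blocks are independent, so this has probability at most $2^{Kk}(\delta/\rho)^j\rho^j$. This is less than $e^{-Mk}/2$ if $\delta$ is small.
\end{proof}

For a rectangle $F\subset\ZZ^D$ with all sides at least $3w$, let $\nu(F,t)$ be the probability that each of the layers $1,\ldots,t$ has a nucleus over $F$. By Harris's inequality, $\nu(F,t+t')\ge\nu(F,t)\nu(F,t')$. We may therefore define
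$$\beta(F):=\lim_{t\to\infty}\frac{-\log\nu(F,t)}{t}=\inf_{t\ge1}\frac{-\log\nu(F,t)}{t}.$$
This depends only on the side lengths of $F$, and does not increase when $F$ is enlarged. For a vector $\a=(a_1,\ldots,a_d)$, write $\beta_i(\a)$ for $\beta(F)$, where $F$ has sides $(a_j)_{j\ne i}$.

\begin{lemma}\label{beta}
Let $F\subset\ZZ^D$ be a rectangle with all sides at least $3w$.
\begin{enumerate}
\item[$(a)$] $e^{-(t+2k)\beta(F)}\le\nu(F,t)\le e^{-t\beta(F)}$ for every $t\ge1$.
\item[$(b)$] $\beta(F)\le g\big(|F|/(6m)^D\big)$.
\item[$(c)$] For every $M$ there is $\delta>0$ such that $\beta(F)\ge M$ whenever $|F|\le\delta m^D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The upper bound in $(a)$ holds by definition. A nucleus in layer $t$ depends only on layers $t,\ldots,t+2k$, so $\nu(F,j(t+2k))\le\nu(F,t)^j$ for every $j$. This gives the lower bound. Part $(b)$ follows from~\eqref{one}. For $(c)$, note that $F$ meets $O(|F|/w^D)=O(\delta/\rho)$ blocks. If $\delta$ is small, then $(a)$ and Lemma~\ref{few} give $e^{-3k\beta(F)}\le\nu(F,k)\le e^{-3Mk}$.
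\end{proof}

\section{Crossing a rectangle}\label{cross}

Let $S\subset R$ be rectangles. Declare $S$ infected, and run the process inside $R$. Let $\E(S,R)$ be the event that the infected component containing $S$ eventually meets every face of $R$. It depends only on $A\cap(R\setminus S)$.

\begin{lemma}\label{step}
For every $\xi>0$ there is a constant $C(\xi)$ such that the following holds for all fixed integers $B\ge1$ and $H\ge2$. Let $S\subset R$ be rectangles with $\diam(R)\le2Bm$ and $\phi(R)-\phi(S)\le Hk$, and let $(\Delta_1,\ldots,\Delta_d)=\dim(R)-\dim(S)$. Then
$$\Pr\big(\E(S,R)\big)\le\exp\bigg(-\sum_{i=1}^d\Delta_i\,\beta_i\big(\dim(S)+\lceil\xi m\rceil\1\big)+C(\xi)k\log H\bigg).$$
\end{lemma}

\begin{proof}
Consider one of the $2d$ faces of $S$. Choose coordinates so that it is the top face $F\times\{0\}$, and let the top face of $R$ be $F'\times\{h_F\}$.

\medskip
\noindent\textbf{Claim.} If $\E(S,R)$ holds and $R$ contains no defect, then each layer $t$ with $1\le t\le h_F-k+1$ has a nucleus whose base meets $F'$.

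\begin{proof}[Proof of claim]
List the infected sites of $R$ in layers $t$ and above in order of infection. Each one is in $A$, or has three earlier neighbours in the list, or lies in layer $t$ and has two. These sites include a path from layer $t$ to layer $h_F$, which has height at least $k$.

Stop the list as soon as some component $X$ has height at least $k$ or diameter at least $w$. Then $X$ is supported, and has height at most $2k$ and diameter at most $2w$. It is not a tall defect, so its diameter is at least $w$. It is not a wide defect, so it is not $3$-filled by $A$, and hence it meets layer $t$. Thus $X\subset P\times[t,t+2k]$ for some base $P$ meeting $F'$.

Let $Z\supset X$ be the set of sites of $P\times[t,t+2k]$ infected by the process in the definition of a nucleus with base $P$. Suppose that there is no such nucleus. Let $x\in X$ lie in layer $t$, and consider its component in $Z\cap(P\times\{t,t+1\})$. This component is $2$-filled by $A$. By Lemma~\ref{face}$(a)$, its projection is a connected subset of $Z$ in layer $t$, so its diameter is at most $v$. Hence $x\in A^+$. But then $X$ is $3$-filled by $A^+$, and so it is a wide defect, a contradiction.
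\end{proof}

Call a nucleus \emph{outer} if its base meets $F'$ but is not contained in $F$. Such a base meets the set $U$ of sites within distance $Hk$ of the boundary of $F$, and $U$ meets only $O((m/w)^{D-1})=o(1/\rho)$ blocks.

Set $L=g((\xi/6)^D)$. By Lemmas~\ref{defects} and~\ref{few}, the following holds with probability at least $1-e^{-LHk}$: there is no defect in $R$, in any orientation, and for each face fewer than $k$ of the layers $1,\ldots,h_F$ have an outer nucleus. If this event and $\E(S,R)$ both hold, then by the claim the event
$$\E_F:=\big\{\text{all but at most $2k$ of the layers $1,\ldots,h_F$ have a nucleus over $F$}\big\}$$
holds for every face. The $2d$ events $\E_F$ depend on disjoint prisms, so they are independent.

Let $F^+\supset F$ be obtained by lengthening each side of $F$ by $\lceil\xi m\rceil$. There are at most $(eH)^{2k}$ choices for the set of exceptional layers in $\E_F$. Take the most likely one. By~\eqref{one}, each layer has a nucleus over $F^+$ with probability at least $e^{-L}$. So Harris's inequality and Lemma~\ref{beta}$(a)$ give
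$$\Pr(\E_F)\,(eH)^{-2k}e^{-2kL}\le\nu(F^+,h_F)\le e^{-h_F\beta(F^+)}.$$
Multiplying over the faces, we obtain
$$\Pr\big(\E(S,R)\big)\le e^{-LHk}+\exp\Big(-\sum_Fh_F\beta(F^+)+4dk(L+1+\log H)\Big).$$
Since $\beta(F^+)\le L$ and $\sum_Fh_F\le Hk$, the first term is at most the second. The lemma follows.
\end{proof}

\section{Hierarchies}\label{hier}

Fix $\xi>0$, and set $u=\lceil\xi m\rceil$ and $L=g((\xi/6)^D)$.

\begin{defn}
A \emph{route} is a finite path in $\ZZ^d$ that starts at $\0$ and takes steps $e_1,\ldots,e_d$. The step from $\c$ to $\c+e_i$ has \emph{cost} $\beta_i(\c+u\1)$. Let $V(\a)$ be the infimum of the total cost of the routes whose endpoint is coordinatewise at least $\a$.
\end{defn}

We write $V(R)$ for $V(\dim(R))$. Each step costs at most $L$, and moving a step in a positive direction does not increase its cost. Hence $V$ is non-decreasing and subadditive, and for non-negative $\Delta=(\Delta_1,\ldots,\Delta_d)$,
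\begin{equation}\label{Vstep}
V(\a+\Delta)-V(\a)\le\sum_i\Delta_i\,\beta_i(\a+u\1)\le L\sum_i\Delta_i.
\end{equation}

\begin{prop}\label{span}
Fix $\xi>0$ and an integer $B\ge1$. If $w\le\diam(R)\le2Bm$, then
$$\Pr(R\textup{ is spanned})\le e^{-V(R)}.$$
\end{prop}

We prove this by a recursive form of Holroyd's method~\cite{Hol} (see also~\cite[Section~4]{BBDM}). The next lemma describes one level of the hierarchy.

\begin{lemma}\label{split}
Let $h\ge d$, and let $R$ be a spanned rectangle with $\phi(R)>(2d+2)h$. Then there are rectangles $R_1,\ldots,R_j\subset S\subset R$, with $1\le j\le2d$, such that:
\begin{enumerate}
\item[$(a)$] $R_1,\ldots,R_j$ are spanned by disjoint sets, and $\E(S,R)$ holds;
\item[$(b)$] $h\le\phi(R_i)\le\phi(R)-h$ for each $i$;
\item[$(c)$] $\dim(S)\le\1+\sum_i\dim(R_i)$ and $\phi(R)-\phi(S)\le(2d+1)h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with an ordered connected set $X$ that witnesses that $R$ is spanned. Repeatedly delete the last site and pass to a component with the largest value of $\phi$. Let $X'$ be the last set in this sequence with $\phi(X')>\phi(R)-h$, and let $x$ be its last site. The set $X'\setminus\{x\}$ has at most $2d$ components, each with $\phi\le\phi(R)-h$. Let $X_1,\ldots,X_j$ be those with $\phi\ge h$.

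Let $R_i$ and $S$ be the smallest rectangles containing $X_i$ and $\{x\}\cup\bigcup_iX_i$ respectively. The latter set is connected, which gives the first part of $(c)$. We also have $\phi(X')\le\phi(S)+2dh$. This gives the second part of $(c)$, and shows that $\phi(S)>h\ge d$, so $j\ge1$. Finally, $X$ witnesses $\E(S,R)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{span}]
By Lemma~\ref{beta}$(c)$, choose $\delta>0$ so that $\beta(F)\ge L+1$ whenever all sides of $F$ lie between $3w$ and $3\delta m$. Set $\eta=\min\{1/2,\delta/(2dB)\}$ and
$$f(x)=\min\{x,\delta m\}-\eta x.$$
Then $f\ge0$ on $[0,2dBm]$. Let $K$ be a large integer, chosen last, and set $h=Kk$. Define
$$\Psi(R)=V(R)+f(\phi(R))+h.$$
The last two terms will absorb the errors that accumulate in the hierarchy. We prove by induction on $\phi(R)$ that
\begin{equation}\label{ind}
\Pr(R\text{ is spanned})\le e^{-\Psi(R)}\quad\text{whenever }\phi(R)\ge h\text{ and }\diam(R)\le2Bm.
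\end{equation}
Since $\Psi\ge V$, this implies the proposition.

If $\phi(R)\le(2d+2)h$, then $\Psi(R)=O(k)$. Applying Lemma~\ref{defects}$(a)$ in the longest direction of $R$ bounds the probability by $2wp^{\lfloor h/ds\rfloor}=e^{-\omega(k)}$, as required.

Now let $\phi(R)>(2d+2)h$, and consider rectangles $S,R_1,\ldots,R_j$ satisfying $(b)$ and $(c)$ of Lemma~\ref{split}. There are at most $e^{C_2k}$ choices for them, where $C_2$ depends only on $d$. Set $\Delta=\phi(R)-\phi(S)$. We claim that
\begin{equation}\label{cost1}
-\log\Pr\big(\E(S,R)\big)\ge\Psi(R)-\Psi(S)+\eta\Delta-C_3k\log K,
\end{equation}
where $C_3$ does not depend on $K$. If $\phi(S)\ge\delta m$, then $\Psi(R)-\Psi(S)+\eta\Delta=V(R)-V(S)$, and the claim follows from~\eqref{Vstep} and Lemma~\ref{step} with $H=(2d+1)K$. If $\phi(S)<\delta m$, then $\Psi(R)-\Psi(S)+\eta\Delta\le(L+1)\Delta$. In this case the claim follows from Lemma~\ref{step} with $\delta$ in place of $\xi$, by the choice of $\delta$.

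We next claim that
\begin{equation}\label{cost2}
\sum_{i=1}^j\Psi(R_i)+\eta\Delta\ge\Psi(S)+\eta h-d(L+2).
\end{equation}

\smallskip
\noindent\textbf{Case 1}: $j=1$. Here $\dim(R_1)\le\dim(S)\le\dim(R_1)+\1$. So $\Psi(S)\le\Psi(R_1)+d(L+1)$ and $\Delta\ge h-d$, which give~\eqref{cost2}.

\smallskip
\noindent\textbf{Case 2}: $j\ge2$. By subadditivity and~\eqref{Vstep}, $\sum_iV(R_i)\ge V(S)-dL$. We also have
$$\sum_if(\phi(R_i))\ge f(\phi(S))-d.$$
Indeed, if some $\phi(R_i)\ge\delta m$, then $f(\phi(R_i))\ge f(\phi(S))$ and the other terms are non-negative. Otherwise the sum equals $(1-\eta)\sum_i\phi(R_i)\ge(1-\eta)\phi(S)-d$. Finally, the term $h$ occurs at least twice on the left of~\eqref{cost2}, and only once in $\Psi(S)$. This proves~\eqref{cost2}.

\smallskip
The event $\E(S,R)$ is independent of $A\cap S$. By Lemma~\ref{split}, the van den Berg--Kesten inequality, the induction hypothesis, \eqref{cost1} and~\eqref{cost2},
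$$\Pr(R\text{ is spanned})\le\exp\Big(-\Psi(R)-\eta Kk+C_2k+C_3k\log K+d(L+2)\Big).$$
This is at most $e^{-\Psi(R)}$ if $K$ is large enough, which completes the induction.
\end{proof}

\section{Growing a cube}\label{grow}

Set $N=\lceil(me^{C_0k})^8\rceil$, and note that $N=e^{O(k)}$. We first check that a cube of this size is very likely to infect everything.

\begin{lemma}\label{super}
Let $n\ge N$, and let $Q\subset\ZZ_n^d$ be a cube of side $N$. Then $A\cup Q$ percolates with probability at least $1-\exp(-m^{3/2})$.
\end{lemma}

\begin{proof}
Add layers to $Q$ one at a time, cycling through the $d$ directions. Consider a new layer whose sides have length $j$ or $j+1$, where $j\ge N$. By Lemma~\ref{face}$(b)$, it becomes infected provided that it contains a $D$-dimensional cube of side $\lfloor\sqrt j\rfloor$ that is $2$-filled by $A$, and that all its segments of this length meet $A$. The layer contains at least $j/2$ disjoint such cubes. By Lemma~\ref{two}$(a)$, the failure probability is at most
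$$\exp\big(-e^{-C_0k}j/2\big)+d(j+1)^de^{-p\lfloor\sqrt j\rfloor}\le\exp\big(-j^{1/4}\big).$$
Now sum over $j\ge N\ge m^8$.
\end{proof}

\begin{defn}
A \emph{schedule} is a sequence of rectangles that starts with a cube $Q_0$ of side $3w$ and ends with a cube $Q$ of side $N$, in which each rectangle is obtained by adding one layer to a face of its predecessor. Each added layer is designated \emph{paid} or \emph{free}. The \emph{event $\G$ of the schedule} is that:
\begin{enumerate}
\item[$(a)$] $Q_0\subset A$, and every segment of $v$ sites in $Q$ meets $A$;
\item[$(b)$] every paid layer has a nucleus over the face to which it is added.
\end{enumerate}
\end{defn}

The event $\G$ is increasing, and depends only on a cube of side $2N$. By Lemma~\ref{face}$(b)$, if $\G$ holds and a rectangle of the schedule lies in $[A]$, then so does the next one, provided that the layer added is paid.

Condition $(a)$ has probability $e^{-o(m)}$, since $pv\gg\log N$. By Harris's inequality, we may bound $\Pr(\G)$ from below by multiplying this by the probabilities of $(b)$ for separate groups of layers. We call minus the logarithm of such a probability the \emph{price} of the group.

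Call growth \emph{balanced} if each layer is added in a direction in which the current rectangle is shortest. Each value $j$ of the shortest side then occurs at most $d$ times. By~\eqref{one}, balanced growth from $Q_0$ to a cube of side $j_0$ has price at most
\begin{equation}\label{start}
d\sum_{j\le j_0}g\big((j/6m)^D\big)\le6dm\int_0^{j_0/6m}g(z^D)\,dz.
\end{equation}
If a rectangle has all sides between $3w$ and $N$, and one side at least $Bm$, then every face used in its balanced growth has area at least $Bmj^{D-1}$. So growing it to a cube of side $N$ has price at most
\begin{equation}\label{finish}
6dm\int_0^\infty g\big(Bz^{D-1}/6\big)\,dz=O\big(mB^{-1/(D-1)}\big).
\end{equation}

For the rest of the paper we assume~\eqref{window} and let $n\to\infty$. Then $p\to0$, by~\cite{Sch}.

\begin{lemma}\label{size}
We have $n\ge N^2$ and $d\log n\le C_1m$, where $C_1$ depends only on $d$.
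\end{lemma}

\begin{proof}
If $n<4w$, then percolation requires a clump, which contradicts~\eqref{window} and~\eqref{clump}. So $n\ge4w$, and percolation requires a wide defect, by Lemma~\ref{basic}$(a)$. Hence $\alpha\le n^d\exp(-p^{-2})$, and so $\log n\gg k$. In particular, $n\ge N^2$.

By~\eqref{start}, the balanced schedule with no free layers has $\Pr(\G)\ge e^{-Cm}$ for some $C=C(d)$. If $n\ge e^{2Cm}$, then the torus contains $\lceil e^{2Cm}\rceil$ independent translates of $\G$, and with high probability one of them occurs. By Lemma~\ref{super} and a union bound over these translates, $\Pr(\C)\to1$. This contradicts~\eqref{window}.
\end{proof}

We can now show that a run of free layers saves a definite amount.

\begin{prop}\label{gain}
There is a constant $\gamma>0$ such that, with $\ell=\lfloor\gamma m\rfloor$, some schedule has the following properties.
\begin{enumerate}
\item[$(a)$] Its free layers are $F\times\{t\}$ for $\ell<t\le2\ell$, added consecutively upwards, where $F\supset[-3\ell,3\ell]^D$.
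\item[$(b)$] Its event satisfies $\Pr(\G)\ge n^{-d}e^{\ell/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
We choose the constants in the following order, using Lemma~\ref{beta}$(c)$ for the first two. Choose $c_1>0$ so that $\beta(F)\ge1$ whenever all sides of $F$ lie between $3w$ and $3c_1m$. Choose $0<\gamma\le c_1/(14d)$ so that
\begin{equation}\label{thin}
\beta(F)\ge8C_1/c_1\quad\text{whenever}\quad|F|\le8\gamma m(3c_1m)^{D-1}.
\end{equation}
Finally choose $0<\xi<\gamma/2$ and an integer $B>3c_1$ so that~\eqref{start} with $j_0=2\xi m$, and~\eqref{finish}, are each at most $\gamma m/10$. As before, let $u=\lceil\xi m\rceil$.

If $A$ percolates, then some rectangle of diameter between $Bm$ and $2Bm$ is spanned, by Lemma~\ref{basic}$(a)$. There are at most $n^d(2Bm)^d$ such rectangles. By~\eqref{window} and Proposition~\ref{span}, there is therefore a route of total cost
$$Z\le d\log n+O(k)\le2C_1m$$
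along which some coordinate reaches $Bm$. Stop the route when this first happens. Let $\c^*$ be its position after $\lceil c_1m\rceil$ steps.

\medskip
\noindent\textbf{Claim.} Every coordinate of $\c^*$ is at least $7\ell$.

\begin{proof}[Proof of claim]
Suppose that coordinate $j$ is smaller. Then at least $c_1m/2$ of the steps before $\c^*$ were in directions other than $j$. The face corresponding to each of these steps has one side at most $7\ell+u\le8\gamma m$, and all sides at most $3c_1m$. By~\eqref{thin}, these steps cost at least $4C_1m>Z$ in total, a contradiction.
\end{proof}

Each of the next $\lfloor c_1m\rfloor$ steps costs at least $1$, by the choice of $c_1$. At least $\ell$ of them have the same direction, which by symmetry we take to be $e_d$. Call $\ell$ of these steps \emph{waived}. The other steps of the route cost at most $Z-\ell$ in total.

We now define the schedule. Begin with balanced growth from $Q_0$ to a cube of side $u+w$, and then follow the route. Each time it completes $w$ further non-waived steps in some direction $i$, add a group of $w$ paid layers in direction $i$. When it reaches $\c^*$, add $\ell$ free layers in direction $e_d$. When the route ends, finish with balanced growth.

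When the route is at $\c$, the current rectangle has dimensions at least $\c+u\1$. This is because the initial surplus of $w$ covers any incomplete group, and the free layers are added before any waived step is taken. So, by the claim, the free layers are added to a face whose sides are all at least $7\ell$. Translating the schedule gives $(a)$.

For the same reason, if a group of paid layers is added to a face $F$, then $\beta(F)$ is at most the cost of each of the $w$ corresponding steps. By Lemma~\ref{beta}$(a)$, the groups have total price at most $(1+2k/w)(Z-\ell)$. When the route ends, the rectangle has a side of length at least $Bm$, and all its sides are less than $N$. Hence, by~\eqref{start} and~\eqref{finish},
$$-\log\Pr(\G)\le d\log n-\ell+\frac{\gamma m}{5}+o(m)\le d\log n-\frac{\ell}{2},$$
which proves $(b)$.
\end{proof}

\section{Proof of Theorem~\ref{gap}}\label{T2}

Let $\ell$, $\G$ and the final cube $Q$ be given by Proposition~\ref{gain}. Call layer $t$ \emph{helpful} if $[A]$ contains a connected subset of $[-3\ell,3\ell]^D\times\{t,t+1\}$ that meets layer $t$ and has diameter greater than $v$. Let $\HH$ be the increasing event that layer $t$ is helpful for every $\ell<t\le2\ell$.

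\begin{lemma}\label{bessel}
$\Pr(\HH\setminus\C)\le e^{-\ell/5}$.
\end{lemma}

\begin{proof}
Suppose that $\G$ and $\HH$ both hold. By the two parts of Lemma~\ref{face}, each free layer becomes infected once the face below it is infected. So every rectangle of the schedule lies in $[A]$, and in particular $Q\subset[A]$.

Let $\Gamma$ be the event that $A\cup Q$ percolates, and set $\E=\C\cup(\HH\cap\Gamma)$. Then $\E$ is increasing, and we have just shown that $\G\cap\E=\G\cap\C$. By Harris's inequality,
$$\Cov(\1_\G,\1_\C)\ge\Pr(\G)\big(\Pr(\E)-\Pr(\C)\big)=\Pr(\G)\,\Pr(\E\setminus\C).$$
The torus contains $T=\lfloor n/2N\rfloor^d$ independent translates of $\G$. Let $W$ be the number of them that occur. Since $\C$ is invariant under translation, the Cauchy--Schwarz inequality gives
$$T\,\Pr(\G)\,\Pr(\E\setminus\C)\le\Cov(W,\1_\C)\le\sqrt{T\,\Pr(\G)}.$$
By Proposition~\ref{gain}, $T\,\Pr(\G)\ge e^{\ell/2-O(k)}$, and so $\Pr(\E\setminus\C)\le e^{-\ell/4+O(k)}$. Finally, $\Pr(\HH\setminus\C)\le\Pr(\E\setminus\C)+\Pr(\Gamma^c)$, and Lemma~\ref{super} bounds the last term.
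\end{proof}

The event $\HH$ has $2d$ versions, one for each coordinate direction. The next lemma is deterministic.

\begin{lemma}\label{enclose}
Suppose that the origin lies in a component of $[A]$ of diameter at least $w$. Then either one of the $2d$ versions of $\HH$ holds, or there is a wide defect in $[-3\ell,3\ell]^d$.
\end{lemma}

\begin{proof}
Suppose that no version of $\HH$ holds. In each of the $2d$ directions, choose a layer that is not helpful, at distance between $\ell+1$ and $2\ell$ from the origin. Let $R$ be the rectangle strictly between these layers, so that $[-\ell,\ell]^d\subset R\subset[-2\ell,2\ell]^d$.

Let $y\in[A]\setminus R$ be adjacent to $R$. We may suppose that it lies in the chosen layer $t$ above $R$. Consider the component of $y$ in the part of $[A]$ lying in layers $t$ and $t+1$. It is $2$-filled by $A$, by Lemma~\ref{basic}$(b)$. Its diameter is at most $v$, since otherwise it would contain a connected set of diameter $v+1$ containing $y$, and layer $t$ would be helpful. Hence $y\in A^+$.

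It follows that $[A]\cap R$, together with all such sites $y$, is $3$-filled by $A^+$. Since $\ell\ge w$, the component of the origin in this set has diameter at least $w$. Lemma~\ref{basic}$(a)$ now gives a wide defect.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
Suppose that $0\in[A]\setminus A$ and that $A$ does not percolate. Let $X$ be the component of the origin in $[A]$. It is $3$-filled by $A$ and is not contained in $A$, so it contains at least three sites of $A$.

If $\diam(X)<s$, then there are three sites of $A$ within distance $s$ of the origin, which has probability $O(p^3)$. If $s\le\diam(X)<w$, then there is a clump within distance $w$ of the origin, which has probability at most $p^3$ by~\eqref{clump}. By Lemmas~\ref{defects}, \ref{bessel} and~\ref{enclose}, the remaining case has probability at most
$$2de^{-\ell/5}+e^{O(k)}\exp(-p^{-2})=o(p^3).$$
This proves the first statement. By Markov's inequality, the probability that $A$ does not percolate and $|[A]\setminus A|\ge p^2n^d$ is $O(p)$. The second statement follows, since $pn^d\to\infty$ by Lemma~\ref{size}, and so $|A|=(1+o(1))pn^d$ with high probability.
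\end{proof}

\section{Proof of Theorem~\ref{noise}}\label{T1}

Set $b=\lceil p^{-1/(d+2)}\rceil$. We first give an algorithm that guesses whether $A$ percolates.

\begin{lemma}\label{algo}
There is a randomised algorithm which examines the sites of the torus one at a time and outputs a value $\tilde f\in\{0,1\}$, such that each site is examined with probability $O(1/b)$ and $\Pr(\tilde f\ne\1_\C)=O(1/b)$.
\end{lemma}

\begin{proof}
Partition $\ZZ_n$ into intervals of length between $b$ and $2b$, and delete the first two elements of each. The products of the remaining intervals are called \emph{cells}, and all other sites are \emph{walls}. Distinct cells are at graph distance at least $3$, and there are at most $2dn^d/b$ wall sites. Let $M=\lceil n^d/b^{d+1}\rceil$, which is less than the number of cells.

First examine the walls. At each later stage, let $Y$ be the set of sites infected by the part of $A$ seen so far. If some unexamined cell is within graph distance $2$ of $Y$, examine the first such cell. Output $1$ as soon as $M$ cells have been examined. Output $0$ if the procedure stops before this.

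The output $0$ is always correct. To see this, let $Y'$ be the union of $Y$ and the unexamined cells, so that $A\subset Y'$. A site outside $Y'$ that is adjacent to an unexamined cell has exactly one neighbour in $Y'$. Any other site outside $Y'$ has at most two. Hence $[A]\subset Y'$, and $Y'$ omits the wall sites adjacent to any unexamined cell.

If the output is $1$, then $|[A]|\ge M/3^d$, since each site is within distance $2$ of at most $3^d$ cells. By Theorem~\ref{gap}, $\Ex\big(|[A]|\,\1_{\C^c}\big)=O(pn^d)$. So the probability of error is $O(pb^{d+1})=O(1/b)$.

The algorithm examines at most $2dn^d/b+(2b)^dM=O(n^d/b)$ sites. If we first translate the whole construction by a uniformly random vector, then every site is examined with the same probability, which is therefore $O(1/b)$.
\end{proof}

It remains to apply the argument of Schramm and Steif~\cite{SS}. We include it, since $p$ tends to zero and our algorithm may err.

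\begin{proof}[Proof of Theorem~\ref{noise}]
Expand $f=\1_\C$ in the orthonormal basis
$$\chi_S=\prod_{x\in S}\frac{\1_{\{x\in A\}}-p}{\sqrt{p(1-p)}},\qquad S\subset\ZZ_n^d,$$
and let $f_j=\sum_{|S|=j}\hat f(S)\chi_S$ for $j\ge1$. Let $\F$ be the $\sigma$-field generated by the run of the algorithm of Lemma~\ref{algo}, and let $I$ be the set of sites examined.

Given $\F$, the sites outside $I$ still belong to $A$ independently with probability $p$. Regard $f_j$ as a function of these sites. For each set $S$ of size $j$ that is disjoint from $I$, the coefficient of $\chi_S$ is still $\hat f(S)$. Parseval's identity therefore gives
$$\Ex(f_j\mid\F)^2\le\Ex(f_j^2\mid\F)-\sum_{|S|=j,\;S\cap I=\emptyset}\hat f(S)^2.$$
Taking expectations, and using $\Pr(S\cap I\ne\emptyset)=O(j/b)$, we obtain $\|\Ex(f_j\mid\F)\|_2^2=O(j/b)\|f_j\|_2^2$. Since $\tilde f$ is $\F$-measurable and bounded by $1$,
$$\|f_j\|_2^2=\Ex(f_jf)\le\big\|\Ex(f_j\mid\F)\big\|_2+\|f_j\|_2\,\|f-\tilde f\|_2=O\big(\sqrt{j/b}\,\big)\|f_j\|_2.$$
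Thus $\|f_j\|_2^2=O(j/b)$, and so
$$0\le\Cov\big(f(A),f(A^\eps)\big)=\sum_{j\ge1}(1-\eps)^j\|f_j\|_2^2=O\bigg(\frac{p^{1/(d+2)}}{\eps^2}\bigg).$$
Finally, Lemma~\ref{size} gives $\log n\le e^{O(k)}$, so $p=O\big((\log\log n)^{-(d-2)}\big)$. The theorem follows.
\end{proof}

\section{Open problems}\label{Qsec}

\subsection{Larger thresholds}

The argument of Section~\ref{T1} works for every threshold $r\ge2$. To prove the conjecture of Bartha and Pete for all tori, it would therefore be enough to solve the following problem.

\begin{prob}
For $4\le r\le d$, show that $\Ex\big(|[A]|\,\1_{\C^c}\big)=o(n^d)$ at $p=p_c(\ZZ_n^d,r)$.
\end{prob}

The obstacle is Lemma~\ref{face}$(b)$. When $r\ge4$ the process on a face has threshold at least three, and we cannot show that a long infected set fills the face.

\subsection{Boxes}

We used translation invariance to turn a bound on the total number of sites examined into a bound for each site. On $[n]^d$ we cannot exclude the possibility that a small set of sites is examined with high probability.

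\begin{prob}
Prove Theorem~\ref{noise} for the box $[n]^d$.
\end{prob}

\subsection{Hitting times}

Theorem~\ref{gap} concerns a fixed density. It leaves open the following case of the question of Hartarsky and Lichev~\cite{HL}.

\begin{prob}
Infect the sites of $\ZZ_n^d$ one at a time, in a uniformly random order. Show that, with high probability, the three-neighbour process infects only $o(n^d)$ sites one step before it first percolates.
\end{prob}

\begin{thebibliography}{99}

\bibitem{AL} M.~Aizenman and J.~L.~Lebowitz, Metastability effects in bootstrap percolation, \emph{J. Phys. A} \textbf{21} (1988), 3801--3813.

\bibitem{BB} J.~Balogh and B.~Bollob\'as, Sharp thresholds in bootstrap percolation, \emph{Physica A} \textbf{326} (2003), 305--312.

\bibitem{BBDM} J.~Balogh, B.~Bollob\'as, H.~Duminil-Copin and R.~Morris, The sharp threshold for bootstrap percolation in all dimensions, \emph{Trans. Amer. Math. Soc.} \textbf{364} (2012), 2667--2701.

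\bibitem{BBM} J.~Balogh, B.~Bollob\'as and R.~Morris, Bootstrap percolation in three dimensions, \emph{Ann. Probab.} \textbf{37} (2009), 1329--1380.

\bibitem{BP} Z.~Bartha and G.~Pete, Noise sensitivity in bootstrap percolation, arXiv:1509.08454.

\bibitem{BKS} I.~Benjamini, G.~Kalai and O.~Schramm, Noise sensitivity of Boolean functions and applications to percolation, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{90} (1999), 5--43.

\bibitem{BK} J.~van den Berg and H.~Kesten, Inequalities with applications to percolation and reliability, \emph{J. Appl. Probab.} \textbf{22} (1985), 556--569.

\bibitem{CC} R.~Cerf and E.~N.~M.~Cirillo, Finite size scaling in three-dimensional bootstrap percolation, \emph{Ann. Probab.} \textbf{27} (1999), 1837--1850.

\bibitem{CM} R.~Cerf and F.~Manzo, The threshold regime of finite volume bootstrap percolation, \emph{Stochastic Process. Appl.} \textbf{101} (2002), 69--82.

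\bibitem{CLR} J.~Chalupa, P.~L.~Leath and G.~R.~Reich, Bootstrap percolation on a Bethe lattice, \emph{J. Phys. C} \textbf{12} (1979), L31--L35.

\bibitem{vE} A.~C.~D.~van Enter, Proof of Straley's argument for bootstrap percolation, \emph{J. Stat. Phys.} \textbf{48} (1987), 943--945.

\bibitem{Har} T.~E.~Harris, A lower bound for the critical probability in a certain percolation process, \emph{Proc. Cambridge Philos. Soc.} \textbf{56} (1960), 13--20.

\bibitem{HL} I.~Hartarsky and L.~Lichev, Explosive appearance of cores and bootstrap percolation on lattices, arXiv:2501.18976.

\bibitem{HT} I.~Hartarsky and A.~Teixeira, Bootstrap percolation is local, arXiv:2404.07903.

\bibitem{Hol} A.~E.~Holroyd, Sharp metastability threshold for two-dimensional bootstrap percolation, \emph{Probab. Theory Related Fields} \textbf{125} (2003), 195--224.

\bibitem{Sch} R.~H.~Schonmann, On the behavior of some cellular automata related to bootstrap percolation, \emph{Ann. Probab.} \textbf{20} (1992), 174--193.

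\bibitem{SS} O.~Schramm and J.~E.~Steif, Quantitative noise sensitivity and exceptional times for percolation, \emph{Ann. of Math.} \textbf{171} (2010), 619--672.

\end{thebibliography}

\end{document}
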